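\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\Hb}{\overline{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Unif}{Unif}

\begin{document}
\title{All the Laws Governing the Cost of Zero Error for Independent Sources and Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the error probability is allowed to vanish, the optimal rates of independent problems add up. When it must be zero, they need not. We determine which laws survive, for any number of problems. Define the penalty of a family of independent sources with decoder side information as its optimal zero-error rate minus its Slepian--Wolf rate. As a function of the number of copies of each source, the penalty is convex and homogeneous, and its slopes lie between zero and the mutual informations. We prove that there is no other law: every such function is a uniform limit of penalties, with prescribed mutual informations. On subfamilies, the penalties satisfy the fractional subadditivity inequalities, and every point in the interior of the resulting polyhedral cone is attained exactly. The same description holds for channels, up to a scale factor. For example, there are $m$ channels of nearly equal Shannon capacity, each of negligible zero-error capacity, whose joint zero-error capacity is nearly $m-1$ times that Shannon capacity, which is the largest possible value. We also show that every downward closed family containing the singletons is the family of additive subproblems of some instance, and we answer two questions of Charpenay, Le Treust and Roumy.
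\end{abstract}

\section{Introduction}

Shannon's zero-error channel problem \cite{Sh56} and Witsenhausen's source problem with decoder side information \cite{Wi76} are both described by a graph. Its vertices are the input symbols, and its edges join the symbols that the receiver may confuse. The optimal rates are the zero-error capacity $C_0$ and the complementary graph entropy $\Hb$ \cite{KL73,KTRR03}. No general single-letter formula is known for either.

The behavior of independent problems shows how far these quantities are from their vanishing error counterparts. The Shannon capacity and the Slepian--Wolf rate \cite{SW73} are additive. Haemers \cite{Ha79} found two channels for which $C_0$ is not. Charpenay, Le Treust and Roumy \cite{CLR} deduced that $\Hb$ is not additive either, and proved that several forms of additivity are equivalent.

This leaves the question of what replaces additivity. Given $m$ independent problems, how much can joint coding save, and how are the savings of the different subfamilies related? Which subfamilies can be coded separately without loss? How close to the vanishing error rate can joint zero-error coding come? We give a short list of constraints and prove that it is complete.

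\subsection{Related Literature}

Alon \cite{Al98} applied the set systems of Frankl and Wilson \cite{FW81}, with rank bounds in two characteristics, to obtain superpolynomial violations of additivity for the sum of two channels. He asked whether the capacity of a sum is bounded by any function of the two capacities. The work closest to ours is that of Alon and Lubetzky \cite{AL07}. With one prime for each maximal unprivileged coalition, they built channels whose sum has large capacity for the coalitions of a prescribed monotone family and small capacity for the others. We borrow this use of several primes. Their codes repeat one symbol in all the channels. They separate large from small capacities, but do not prescribe the values or compare them with the Shannon capacities.

Zuiddam \cite{Zu19} expressed $C_0$ as a minimum over the asymptotic spectrum of graphs, and Vrana \cite{Vr21} extended the spectrum to probabilistic graphs and proved that it is convex. Wigderson and Zuiddam \cite{WZ23} and Schrijver \cite{Sc23} showed that $C_0$ is additive for a product if and only if it is additive for the corresponding sum. Hales \cite{Hal73} bounded the contribution of one factor of a product by its fractional packing number, see also \cite{ADRSW17}. These results constrain the joint rates. Our results are converses, and show that all rates meeting the constraints occur.

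Zeiss \cite{Ze26} recently used several primes and categorical products with complete graphs to disprove a Hedetniemi-type conjecture for $C_0$. Our graphs involve a similar combination, for a different purpose.

\subsection{Summary of the Contributions}

For $k\in\N^m$, let $\pi(k)$ be the zero-error rate of $k_i$ copies of each source $(X_i,Y_i)$, minus $\sum_i k_iH(X_i|Y_i)$. The function $\pi$ is convex and homogeneous, and
\begin{equation}\label{eq:intro}
0\le \pi(k+e_i)-\pi(k)\le I(X_i;Y_i).
\end{equation}
Our main result, Theorem~\ref{th:source}, states that every function with these properties is approximated by a penalty, uniformly in $k/\|k\|_1$ and with prescribed mutual informations. Theorem~\ref{th:exact} removes the approximation for the penalties of the subfamilies, in the interior of their range. Theorem~\ref{th:channel} is the channel version.

The main ingredient is a family of graphs whose symbols have a label and a payload. The Hamming distance between two labels determines how many payload digits are readable. The label contributes almost nothing to the Shannon capacity. Rank bounds control the zero-error rates from one side, and Reed--Solomon codes on the payloads match them in every direction $k$.

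In Sec.~\ref{sec:examples} we give extreme examples, characterize the possible families of additive subproblems, and answer the first two questions of \cite[Sec.~V]{CLR}.

Two limits should be stated. The channel theorem holds up to a large scale factor, so it does not answer Alon's question. The source theorem prescribes the penalties and the mutual informations, but not the conditional entropies $H(X_i|Y_i)$, which may be large.

\section{Zero-Error Source Coding With Decoder Side Information}\label{sec:source}

\subsection{Results from the Literature}

Alphabets are finite and logarithms are in base $2$. We write $[m]=\{1,\dots,m\}$, $e_i$ for the $i$-th unit vector, $\one_S=\sum_{i\in S}e_i$, and $h_b$ for the binary entropy.

The \emph{characteristic graph} of a channel $W$ joins two distinct inputs when some output has positive probability under both. Every graph is a characteristic graph. A source $(X,Y)$ defines the probabilistic graph $(G,P_X)$, where $G$ is the characteristic graph of $P_{Y|X}$. In the AND product $G\wedge G'$, two distinct pairs are adjacent when their entries are equal or adjacent in each coordinate. The disjoint union is denoted by $\sqcup$ and the independence number by $\alpha$. Let $H_\chi(G,P)$ be the least entropy of a proper coloring, and let $\mc T^n_\varepsilon(P)$ be the typical set. Define
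\begin{align*}
\Hb(G,P)&=\lim_{n}\tfrac1n H_\chi(G^{\wedge n},P^{\otimes n}),\\
C(G,P)&=\lim_{\varepsilon\to0}\limsup_n\tfrac1n\log\alpha\big(G^{\wedge n}[\mc T^n_\varepsilon(P)]\big),\\
C_0(G)&=\lim_n\tfrac1n\log\alpha(G^{\wedge n}).
\end{align*}
A matrix indexed by the vertices \emph{fits} $G$ if its diagonal entries are nonzero and it vanishes on all pairs of distinct non-adjacent vertices. The identity matrix fits every graph.

\begin{theorem}[from the literature]\label{th:known}
\leavevmode
\begin{itemize}
\item[(a)] \cite{AO96,KTRR03} The optimal variable-length zero-error rate of a source is $\Hb(G,P_X)$, and $\Hb\le H_\chi$.
\item[(b)] \cite[Lemma 1]{Ma93}, \cite[Chap.~11]{CK11} We have $C(G,P)+\Hb(G,P)=H(P)$ and $C_0(G)=\max_PC(G,P)$.
\item[(c)] \cite[Theorem 2]{TNKR09} $\Hb$ is subadditive for AND products with product distributions.
\item[(d)] \cite[Lemmas 2 and 3]{CLR} If $P_A$ has full support and $KP_A$ has integer entries, then $K\,\Hb\big(\bigsqcup_aG_a,\sum_aP_A(a)P_a\big)$ is the value of $\Hb$ on the product of $KP_A(a)$ copies of each $(G_a,P_a)$. Moreover, $\Hb$ of the disjoint union is continuous in $P_A$.
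\item[(e)] \cite{Ha79} If matrices $M_j$ over one field fit graphs $G_j$, then $\bigotimes_jM_j$ fits $\bigwedge_jG_j$, and $C_0(\bigwedge_jG_j)\le\sum_j\log\operatorname{rank}M_j$.
\end{itemize}
\end{theorem}

\subsection{Problem Statement for Independent Sources}

Let $(X_i,Y_i)_{i\in[m]}$ be independent sources with probabilistic graphs $(G_i,P_i)$. For $k\in\N^m$, put $G^k=\bigwedge_iG_i^{\wedge k_i}$ and $P^k=\bigotimes_iP_i^{\otimes k_i}$.

\begin{definition}[Penalty]
The \emph{joint rate} and the \emph{penalty} of the family are
\[
\rho(k)=\Hb(G^k,P^k),\qquad \pi(k)=\rho(k)-\sum_ik_iH(X_i|Y_i).
\]
\end{definition}

Thus $\pi(k)$ is the number of extra bits needed because the error must be zero. It differs from $\rho$ by a linear function, so the two have the same additivity properties.

\begin{definition}[Admissible pair]
A pair $(u,\varphi)$, with $u\in\R_+^m$ and $\varphi:\R_+^m\to\R$, is \emph{admissible} if $\varphi$ is convex and, for all $k\in\R^m_+$, $s\ge0$ and $i\in[m]$,
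\[
\varphi(sk)=s\varphi(k),\qquad 0\le\varphi(k+se_i)-\varphi(k)\le su_i .
\]
\end{definition}

Such a function is subadditive, and $(\max_iu_i)$-Lipschitz for the norm $\|\cdot\|_1$.

\begin{proposition}\label{prop:nec}
The functions $\rho$ and $\pi$ have unique continuous homogeneous extensions to $\R_+^m$. The pair $\big((I(X_i;Y_i))_i,\pi\big)$ is admissible.
\end{proposition}

The proof is in App.~\ref{app:nec}. Theorem~\ref{th:known}(d) now reads
\begin{equation}\label{eq:union}
\Hb\Big(\bigsqcup_iG_i,\sum_iP_A(i)P_i\Big)=\rho(P_A)
\end{equation}
for every distribution $P_A$ on $[m]$, where components of weight zero are deleted. So $\rho$ also gives the rates of the problems with partial side information at the encoder studied in \cite{CLR}.

Our main result is the converse of Proposition~\ref{prop:nec}.

\begin{theorem}\label{th:source}
For every admissible pair $(u,\varphi)$ and every $\varepsilon>0$, there are $m$ independent sources such that
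\[
|I(X_i;Y_i)-u_i|\le\varepsilon,\qquad |\pi(k)-\varphi(k)|\le\varepsilon\|k\|_1
\]
for all $i\in[m]$ and $k\in\R_+^m$.
\end{theorem}

For subfamilies we can say more. Let $\mc K$ be the set of real functions $v$ on the nonempty subsets of $[m]$ such that
\begin{equation}\label{eq:cone}
v(S)\le\sum_B\gamma_B\,v(B)\quad\text{if }\gamma\ge0\text{ and }\sum_B\gamma_B\one_B\ge\one_S .
\end{equation}
These are the \emph{fractionally subadditive} functions, see \cite{Fe09}. They form a polyhedral cone in $\R^{2^m-1}$. Its interior is nonempty, because it contains the $2^m-1$ linearly independent indicator functions of the conditions $S\cap B\neq\emptyset$.

\begin{theorem}\label{th:exact}
For all independent sources, the function $S\mapsto\pi(\one_S)$ belongs to $\mc K$. Conversely, for every $v$ in the interior of $\mc K$, there are independent sources with $\pi(\one_S)=v(S)$ for all nonempty $S\subseteq[m]$.
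\end{theorem}

In particular, every linear inequality that holds for the penalties of all independent sources follows from \eqref{eq:cone}.

\subsection{Proof of Theorem~\ref{th:source}}\label{sec:proof}

We use three ingredients: a low-rank matrix, a family of channels built on it, and a rule for mixing sources. Let $d$ be the Hamming distance on $\F_2^n$. The first ingredient is the polynomial method as used in \cite{FW81,Al98,AL07}.

\begin{lemma}\label{lem:FW}
Fix $T\ge1$. For every $n$ there are primes $\sqrt n<p_1<\dots<p_T\le2^T\sqrt n$. With $R=(n+1)^{p_T}$, we have $\log R=O(\sqrt n\log n)$ and the following.
\begin{itemize}
\item[(i)] For $z\ne z'$, at most one $p_t$ divides $d(z,z')$.
\item[(ii)] The matrix $M_t$ with entry $1$ if $p_t\mid d(z,z')$, and $0$ otherwise, has rank at most $R$ over $\F_{p_t}$.
\end{itemize}
\end{lemma}

\begin{proof}
The primes exist by Bertrand's postulate. The product of any two exceeds $n$, which gives (i). Over $\F_{p_t}$ we have $M_t(z,z')=1-d(z,z')^{p_t-1}$. For fixed $z'$, the distance is affine in the $0/1$ coordinates of $z$. Each column is therefore a multilinear polynomial of degree less than $p_t$, and these form a space of dimension at most $R$.
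\end{proof}

We now define the channels. Fix integers $g_i\ge1$ and $0\le a_{i,t}\le g_i$ for $i\in[m]$ and $t\in[T]$, and an integer $K\ge1$. Put $g=\max_ig_i$. For an integer $\ell$ with $q=2^\ell\ge Kg$, put $n=\ell Kg$ and take $p_t$, $M_t$ and $R$ from Lemma~\ref{lem:FW}.

\begin{definition}[Labeled graphs]\label{def:graphs}
The graph $G_i$ has vertex set $\F_2^n\times\F_q^{g_i}$. In a vertex $(z,v)$, we call $z$ the \emph{label} and $v$ the \emph{payload}. Distinct vertices $(z,v)$ and $(z',v')$ are adjacent if
\begin{itemize}
\item[-] $v=v'$, or
\item[-] for some $t$, the prime $p_t$ divides $d(z,z')$, and $v$ and $v'$ agree in their first $a_{i,t}$ digits.
\end{itemize}
Let $\delta=1/(n+\ell g)$. On input $(z,v)$, the channel $W_i$ outputs $v$ with probability $1-\delta$. With probability $\delta$, it outputs a uniformly chosen edge of $G_i$ containing $(z,v)$.
\end{definition}

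The characteristic graph of $W_i$ is $G_i$. Let $C_i$ be the Shannon capacity of $W_i$, and let $I_i$ be its mutual information under the uniform input.

\begin{lemma}\label{lem:core}
We have
\begin{equation}\label{eq:I}
\ell g_i-1\le I_i\le C_i\le\ell g_i+1 .
\end{equation}
For $k\in\N^m$ with $\|k\|_1=K$, put $r=\min_t\sum_ik_ia_{i,t}$. Then
\begin{equation}\label{eq:core}
\ell r\le C(G^k,\Unif)\le C_0(G^k)\le\ell r+K\log R .
\end{equation}
\end{lemma}

\begin{proof}
Whether the output is a payload or an edge is independent of the input. The mutual information is thus the average of the two cases, with weights $1-\delta$ and $\delta$. It is at most $\ell g_i+\delta(n+\ell g_i)$ for every input distribution, and at least $(1-\delta)\ell g_i$ for the uniform one. This gives \eqref{eq:I}.

\emph{Upper bound.} Choose $t$ attaining the minimum in $r$. Multiply $M_t(z,z')$ by the indicator that $v$ and $v'$ agree in their first $a_{i,t}$ digits. The resulting matrix has ones on the diagonal, and it is nonzero only on equal or adjacent vertices of $G_i$. Its rank over $\F_{p_t}$ is at most $Rq^{a_{i,t}}$. Theorem~\ref{th:known}(e) gives the last inequality in \eqref{eq:core}. The middle one is Theorem~\ref{th:known}(b).

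\emph{Lower bound.} We may assume $r\ge1$. A vertex of $G^k$ consists of $K$ symbols, with at most $Kg\le q$ payload digits in total. Assign distinct points of $\F_q$ to these digit positions. Since $r\ell\le n$, there is an $\F_2$-linear injection $f\mapsto z_f$ from the polynomials over $\F_q$ of degree less than $r$ into $\F_2^n$. The codeword of $f$ has the label $z_f$ in all its $K$ symbols, and its payload digits are the values of $f$ at the assigned points.

Let $f\ne f'$. By Lemma~\ref{lem:FW}(i), there is an index $t$ such that no prime $p_{t'}$ with $t'\neq t$ divides $d(z_f,z_{f'})$. In each symbol of the factor type $G_i$, consider the first $a_{i,t}$ digits. Altogether these are at least $r$ evaluation points, so $f$ and $f'$ differ at one of them. In the symbol containing that digit, both adjacency conditions of Definition~\ref{def:graphs} fail. The codewords therefore form an independent set of size $q^r$.

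This set is an additive subgroup, and adjacency in $G^k$ is invariant under translation. Its cosets form a proper coloring of entropy $H(\Unif)-\ell r$. Theorem~\ref{th:known}(a) and (b) give $C(G^k,\Unif)\ge\ell r$.
\end{proof}

The error $K\log R$ is $o(\ell)$ when the other parameters are fixed. Approximating $\varphi$ by a maximum of linear forms gives the theorem up to scale. The details are in App.~\ref{app:scale}.

\begin{lemma}\label{lem:scale}
Let $(u,\varphi)$ be admissible and $\varepsilon>0$. There are arbitrarily large $\lambda$ and channels as in Definition~\ref{def:graphs} such that, with uniform inputs,
\[
|I_i-\lambda u_i|\le\varepsilon\lambda,\qquad|\pi(k)-\lambda\varphi(k)|\le\varepsilon\lambda\|k\|_1
\]
for all $i$ and all $k\in\R_+^m$.
\end{lemma}

The last ingredient removes the scale. Consider sources $(\tilde X_s,\tilde Y_s)_{s\in[N]}$ with penalty $\tilde\pi$, and a vector $w\in\R_+^N$ with $\|w\|_1\le1$. Draw $A=s$ with probability $w_s$, and $A=0$ with the remaining probability. The \emph{$w$-mixture} is the source
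\[
X=(A,\tilde X_A),\qquad Y=(A,\tilde Y_A),
\]
where $\tilde X_0$ and $\tilde Y_0$ are constant. It satisfies $I(X;Y)=H(A)+\sum_sw_sI(\tilde X_s;\tilde Y_s)$.

\begin{lemma}\label{lem:mix}
Independent mixtures with weights $w^1,\dots,w^m$ have penalty $\pi(k)=\tilde\pi\big(\sum_ik_iw^i\big)$.
\end{lemma}

The proof is in App.~\ref{app:mix}. To prove Theorem~\ref{th:source}, apply Lemma~\ref{lem:scale} with $\varepsilon/2$, and with $\lambda\ge1$ so large that $h_b(1/\lambda)\le\varepsilon/2$. Take the mixtures with weights $w^i=e_i/\lambda$. The penalty is divided by $\lambda$, and the mutual informations become $h_b(1/\lambda)+I_i/\lambda$. This proves Theorem~\ref{th:source}.

\subsection{Proof of Theorem~\ref{th:exact}}

By Proposition~\ref{prop:nec}, $\pi$ is nondecreasing, subadditive and homogeneous. This implies \eqref{eq:cone}.

Conversely, let $v_0$ be an interior point of $\mc K$. Choose a full-dimensional simplex $\Sigma\subset\mc K$ containing a closed ball $\mc B$ of center $v_0$ and radius $\varepsilon>0$ in the supremum norm.

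For $v\in\mc K$, the least value of the right side of \eqref{eq:cone} is $v(S)$. By linear programming duality, there is $\beta^S(v)\in\R_+^m$ such that
\begin{equation}\label{eq:dual}
\langle\beta^S(v),\one_B\rangle\le v(B)\ \text{ for all }B,\text{ with equality for }B=S.
\end{equation}
Choose these vectors at the vertices of $\Sigma$ and extend them affinely. Then \eqref{eq:dual} holds on $\Sigma$, so $v(B)=\max_S\langle\beta^S(v),\one_B\rangle$. Let $\Lambda>0$ be an upper bound on $\sum_S\beta^S_i(v)$ for all $i\in[m]$ and $v\in\Sigma$.

The function $x\mapsto\Lambda\max_Sx_S$ is admissible with $u=(\Lambda,\dots,\Lambda)$. Theorem~\ref{th:source} thus gives a fixed family of $2^m-1$ sources, indexed by the sets $S$, whose penalty satisfies
\[
\big|\tilde\pi(x)-\Lambda\max_Sx_S\big|\le\tfrac{\varepsilon}{m}\|x\|_1 .
\]
For $v\in\Sigma$, take the $m$ mixtures with weights $w^i_S(v)=\beta_i^S(v)/\Lambda$. By Lemma~\ref{lem:mix}, the penalty of the subfamily $B$ is
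\[
\Phi(v)(B)=\tilde\pi\Big(\sum_{i\in B}w^i(v)\Big).
\]
The map $\Phi$ is continuous, and $\|\Phi(v)-v\|_\infty\le\varepsilon$. Hence $v\mapsto v_0+v-\Phi(v)$ maps $\mc B$ continuously into itself. By Brouwer's theorem it has a fixed point $v$, and there $\Phi(v)=v_0$. This proves Theorem~\ref{th:exact}.

\section{Zero-Error Channel Coding Problem}\label{sec:channel}

\subsection{Problem Statement for Independent Channels}

Consider $m$ channels with characteristic graphs $G_i$ and Shannon capacities $C_i$. When each channel $i$ is used $k_i$ times in parallel, the zero-error capacity is $C_0(G^k)$ \cite{Sh56}. The \emph{channel penalty} is
\[
\pi_0(k)=\sum_ik_iC_i-C_0(G^k).
\]

\begin{theorem}\label{th:channel}
For all channels, $\pi_0$ extends to $\R_+^m$ and $\big((C_i)_i,\pi_0\big)$ is admissible. Conversely, let $(u,\varphi)$ be admissible and $\varepsilon>0$. There are arbitrarily large $\lambda$ and $m$ channels such that
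\[
|C_i-\lambda u_i|\le\varepsilon\lambda,\qquad|\pi_0(k)-\lambda\varphi(k)|\le\varepsilon\lambda\|k\|_1
\]
for all $i$ and all $k\in\R_+^m$.
\end{theorem}

\begin{proof}
The first claim is proved in App.~\ref{app:nec}. The proof of Lemma~\ref{lem:scale} uses only admissibility and the estimates \eqref{eq:I} and \eqref{eq:core}. These hold for $C_i$ and $C_0(G^k)$ as well as for $I_i$ and $C(G^k,\Unif)$. The same proof therefore gives the second claim.
\end{proof}

\subsection{The Sum of Independent Channels}

In a sum of channels, the sender selects one channel at each use, and the characteristic graph is the disjoint union. Its capacity cannot decrease when a channel is added. Up to scale, this is the only constraint. The following result refines the two-level theorem of \cite{AL07} to arbitrary values.

\begin{corollary}\label{cor:sum}
Let $v\geq0$ be a nondecreasing function on the nonempty subsets of $[m]$, and let $\varepsilon>0$. There are arbitrarily large $\lambda$ and graphs $G_i$ such that, for all nonempty $S$,
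\[
\Big|C_0\Big(\bigsqcup_{i\in S}G_i\Big)-\lambda v(S)\Big|\le\varepsilon\lambda .
\]
\end{corollary}

\begin{proof}
Put $L=m\,v([m])$. Let $a^S$ have entries $v(S)$ on $S$ and $L$ elsewhere, and put $\sigma(k)=\min_S\langle a^S,k\rangle$. The function $L\|k\|_1-\sigma(k)$ is admissible with $u=(L,\dots,L)$. Theorem~\ref{th:channel} gives graphs with
\[
|C_0(G^k)-\lambda\sigma(k)|\le\tfrac\varepsilon2\lambda\|k\|_1
\]
and with $\varepsilon\lambda\ge2\log m$.

If $k$ is supported on $S$, then $\sigma(k)\le v(S)\|k\|_1$. The $N$-th power of $\bigsqcup_{i\in S}G_i$ is a disjoint union of at most $m^N$ graphs $G^k$ with such $k$ and $\|k\|_1=N$. Since $\log\alpha\le C_0$, this gives the upper bound.

The $|S|$-th power contains $G^{\one_S}$ as an induced subgraph. Moreover $\langle a^{S'},\one_S\rangle\ge|S|v(S)$ for every $S'$: by monotonicity if $S\subseteq S'$, and by the choice of $L$ otherwise. This gives the lower bound.
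\end{proof}

\section{Main Examples and Counter-Examples}\label{sec:examples}

\subsection{Extreme Failures of Additivity}

\begin{corollary}\label{cor:extreme}
Let $m\ge2$ and $\varepsilon>0$.
\begin{itemize}
\item[(i)] There are $m$ independent sources with $|I(X_i;Y_i)-1|\le\varepsilon$ such that
\begin{align*}
\Hb(G_i,P_i)&\ge H(X_i)-\varepsilon\quad\text{for all }i,\\
\rho(\one_{[m]})&\le\textstyle\sum_iH(X_i|Y_i)+1+\varepsilon .
\end{align*}
\item[(ii)] There are $\lambda>0$ and $m$ channels with $|C_i-\lambda|\le\varepsilon\lambda$, $C_0(G_i)\le\varepsilon\lambda$, and $C_0(\bigwedge_iG_i)\ge(m-1-\varepsilon)\lambda$.
\item[(iii)] For every $L>0$ there are two probabilistic graphs with $C(G_i,P_i)\le\varepsilon$ and $C(G_1\wedge G_2,P_1\otimes P_2)\ge L$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorems~\ref{th:source} and \ref{th:channel}, with a small enough error, to $u=(1,\dots,1)$ and $\varphi(k)=\max_ik_i$. For (iii), use $u=(L+1,L+1)$ and $\varphi(k)=(L+1)\max(k_1,k_2)$, together with the identity $C(G^k,P^k)=\sum_ik_iI(X_i;Y_i)-\pi(k)$.
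\end{proof}

In (i), each side information is almost useless on its own. Coded together, the sources recover almost $m-1$ of the $m$ bits saved by Slepian--Wolf coding. The value $m-1$ is optimal in (i) and (ii), since the penalty of a family is at least that of each member. Part (iii) answers negatively the analogue of Alon's question for the capacity relative to a distribution.

The function $\varphi(k)=\max\big(\max_ik_i,\frac12\|k\|_1\big)$ on $\R_+^3$ is admissible as well. It equals $1$ on singletons and pairs, and $\frac32$ on the triple. By Theorem~\ref{th:source}, the rate $S\mapsto\rho(\one_S)$ need not be submodular: three independent sources can satisfy
\[
\rho(\one_{\{1,2\}})+\rho(\one_{\{1,3\}})<\rho(\one_{\{1,2,3\}})+\rho(e_1).
\]

\subsection{Which Subfamilies Can Be Additive}

Call $S\subseteq[m]$ \emph{additive} if the optimal rate of the subfamily $S$ is the sum of the optimal rates of its members. Singletons are additive, and so is every subset of an additive set, see \cite[Corollary 1]{CLR}. Additivity is a condition on the boundary of $\mc K$, so Theorem~\ref{th:exact} does not cover it. The next result shows that there is no further restriction.

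\begin{theorem}\label{th:pattern}
Let $\mc F$ be a family of subsets of $[m]$ that contains the singletons and is closed under taking subsets. There are graphs $G_1,\dots,G_m$ such that, for every nonempty $S$, the following are equivalent:
\begin{itemize}
\item[-] $S\in\mc F$,
\item[-] $C_0(\bigwedge_{i\in S}G_i)=\sum_{i\in S}C_0(G_i)$,
\item[-] $\Hb(\bigwedge_{i\in S}G_i,\Unif)=\sum_{i\in S}\Hb(G_i,\Unif)$.
\end{itemize}
\end{theorem}

The proof is in App.~\ref{app:pattern}. It assigns primes to maximal sets as in \cite{AL07}, and completes each vector of a rank representation to a basis to make the rates exact. For example, separate coding can be optimal for every proper subfamily and suboptimal for the whole family.

\subsection{Capacity-Achieving Distributions}

Let $\mc P^\star(G)$ be the set of distributions $P$ with $C(G,P)=C_0(G)$. The first question of \cite[Sec.~V]{CLR} is whether the product distributions in $\mc P^\star(G_1\wedge G_2)$ are exactly the products of members of $\mc P^\star(G_1)$ and $\mc P^\star(G_2)$. The second is whether $C$ can be additive at capacity-achieving distributions and non-additive at others. The answers are no and yes.

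\begin{proposition}\label{prop:questions}
\leavevmode
\begin{itemize}
\item[(i)] There are graphs such that $P_1\otimes P_2\notin\mc P^\star(G_1\wedge G_2)$ for all $P_1\in\mc P^\star(G_1)$ and $P_2\in\mc P^\star(G_2)$.
\item[(ii)] There are graphs such that $C$ is additive at all $P_1\in\mc P^\star(G_1)$ and $P_2\in\mc P^\star(G_2)$, but not at some other pair of distributions.
\end{itemize}
\end{proposition}

The proof is in App.~\ref{app:questions}.

\section{Conclusion}

Convexity, homogeneity and the slope bounds \eqref{eq:intro} describe the closure of the set of zero-error penalties of independent sources. Up to scale, they do the same for channels. Any further general relation between these rates must involve other data, such as the alphabets or the graphs themselves. We leave the following questions open.
\begin{itemize}
\item[-] Can the scale factor be removed from Theorem~\ref{th:channel}? A positive answer would give two channels of bounded zero-error capacity whose joint capacity is arbitrarily large, and would settle the question of \cite{Al98}.
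\item[-] Can the conditional entropies $H(X_i|Y_i)$ be prescribed in Theorem~\ref{th:source}? In particular, can three independent sources of equal zero-error rate be coded together at almost the rate of one?
\item[-] Is every boundary point of $\mc K$ attained exactly?
\end{itemize}

\appendices

\section{Proof of Proposition~\ref{prop:nec} and of the First Part of Theorem~\ref{th:channel}}\label{app:nec}

The following lemma is a form of the bound of \cite{Hal73} relative to a distribution.

\begin{lemma}\label{lem:cover}
Let $G$ be the characteristic graph of a channel $W$, let $G'$ be a graph, and let $Q$ be a distribution on the vertices of $G\wedge G'$ with marginals $P$ and $P'$. Then
\[
C(G\wedge G',Q)\le I(P,W)+C(G',P').
\]
\end{lemma}

\begin{proof}
The two components of a sequence in $\mc T^n_\varepsilon(Q)$ lie in $\mc T^n_{\varepsilon'}(P)$ and $\mc T^n_{\varepsilon'}(P')$, where $\varepsilon'$ is a constant multiple of $\varepsilon$.

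Apply the type covering lemma \cite[Lemma 9.1]{CK11} at distortion level $0$, with distortion $1$ if $W(y|x)=0$ and $0$ otherwise. For $\eta>0$ and large $n$, it covers each type class $\tilde P$ by at most $2^{n(I(\tilde P,W)+\eta)}$ sets of the form $\{x^n:W^n(y^n|x^n)>0\}$. Each of these sets is a clique of $G^{\wedge n}$.

Take an independent set of $(G\wedge G')^{\wedge n}[\mc T^n_\varepsilon(Q)]$. Its elements whose first component lies in a given clique have distinct and pairwise non-adjacent second components. There are thus at most $\alpha(G'^{\wedge n}[\mc T^n_{\varepsilon'}(P')])$ of them. Sum over the cliques and over the polynomially many types. The claim follows by letting $n\to\infty$ and then $\varepsilon,\eta\to0$, since $I(\cdot,W)$ is continuous.
\end{proof}

For sources, $\rho$ is subadditive on $\N^m$ by Theorem~\ref{th:known}(c), and $\rho(jk)=j\rho(k)$ for $j\in\N$ by the definition of $\Hb$. Lemma~\ref{lem:cover} and Theorem~\ref{th:known}(b) give the first inequality in
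\[
H(X_i|Y_i)\le\rho(k+e_i)-\rho(k)\le\rho(e_i)\le H(X_i).
\]
This is \eqref{eq:intro}. Homogeneity extends $\rho$ and $\pi$ to nonnegative rational vectors, where they are Lipschitz, and continuity extends them to $\R_+^m$. Subadditivity and the slope bounds are preserved. A subadditive homogeneous function is convex.

For channels, $k\mapsto C_0(G^k)$ is superadditive and homogeneous. Maximizing over $Q$ in Lemma~\ref{lem:cover} gives
\[
0\le C_0(G^{k+e_i})-C_0(G^k)\le C_i .
\]
The same extension argument applies to $\pi_0$.

\section{Proof of Lemma~\ref{lem:scale}}\label{app:scale}

By homogeneity, it suffices to consider $k$ in the simplex $\Delta=\{k\in\R_+^m:\|k\|_1=1\}$. Put $U=\max_iu_i$.

\emph{Step 1: linear forms.} Given $\eta>0$, choose points $k^1,\dots,k^T\in\Delta$ with positive entries such that every point of $\Delta$ is within $\|\cdot\|_1$-distance $\eta$ of one of them. Let $\beta^t$ be a subgradient of $\varphi$ at $k^t$. By homogeneity, $\langle\beta^t,k\rangle\le\varphi(k)$ for all $k$, with equality at $k^t$. The slope bounds give $0\le\beta_i^t\le u_i$. Hence, on $\Delta$,
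\[
0\le\varphi(k)-\max_t\langle\beta^t,k\rangle\le2U\eta .
\]

\emph{Step 2: rounding.} For an integer $L\ge1$, put
\[
g_i=\lfloor Lu_i\rfloor+1,\qquad b_{i,t}=\lfloor L\beta_i^t\rfloor,\qquad a_{i,t}=g_i-b_{i,t},
\]
and $\psi(k)=\max_t\sum_ik_ib_{i,t}$. On $\Delta$ we have
\[
|\psi(k)/L-\varphi(k)|\le2U\eta+1/L .
\]

\emph{Step 3: the channels.} Take the channels of Definition~\ref{def:graphs} with uniform inputs. By Theorem~\ref{th:known}(b), $\pi(k)=\sum_ik_iI_i-C(G^k,\Unif)$ for $k\in\N^m$. Since
\[
\sum_ik_ig_i-\min_t\sum_ik_ia_{i,t}=\psi(k),
\]
Lemma~\ref{lem:core} gives, for $k\in\N^m$ with $\|k\|_1=K$,
\[
|\pi(k)-\ell\psi(k)|\le K(1+\log R).
\]
Every point of $\Delta$ is within distance $m/K$ of such a vector divided by $K$. By admissibility and \eqref{eq:I}, $\pi$ is $(\ell g+1)$-Lipschitz. The function $\ell\psi$ is $\ell g$-Lipschitz. Therefore, on $\Delta$,
\[
\Big|\frac{\pi(k)}{\ell}-\psi(k)\Big|\le\frac{1+\log R}{\ell}+\frac{m(2g+1)}{K}.
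\]

\emph{Step 4: the parameters.} Put $\lambda=\ell L$. Then $|I_i-\lambda u_i|\le\ell+1\le2\lambda/L$. Choose $\eta$ so that $2U\eta\le\varepsilon/4$, which fixes $T$. Choose $L\ge4/\varepsilon$, which fixes $g$. Choose $K\ge4m(2g+1)/\varepsilon$. Finally, $n=\ell Kg$ gives $\log R=O(\sqrt\ell\log\ell)$, so $(1+\log R)/\ell\le\varepsilon/4$ for all large $\ell$. Adding the four errors proves the lemma.

\section{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

Let $\tilde\rho$ be the joint rate of the sources $(\tilde X_s,\tilde Y_s)$, and let $\tilde G_s$ be their graphs. Let $\tilde G_0$ have one vertex, and put $w_0^i=1-\|w^i\|_1$. The probabilistic graph of the $i$-th mixture is the disjoint union of the $\tilde G_s$ with weights $w_s^i$.

Let $\|k\|_1=1$. By \eqref{eq:union}, $\rho(k)$ is the value of $\Hb$ on the disjoint union, over all pairs $(i,s)$, of copies of $\tilde G_s$ with weights $k_iw_s^i$. By \eqref{eq:union} again, this is the joint rate of that family of copies at the vector $(k_iw_s^i)_{i,s}$.

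At an integer vector $(x_{i,s})$, this joint rate equals $\tilde\rho\big((\sum_ix_{i,s})_{s\ge1}\big)$, because the two products of graphs coincide. By homogeneity and continuity, the same holds at every real vector. Hence $\rho(k)=\tilde\rho(\sum_ik_iw^i)$, first on the simplex and then everywhere. It remains to subtract $H(X_i|Y_i)=\sum_sw^i_sH(\tilde X_s|\tilde Y_s)$.

\section{Proof of Theorem~\ref{th:pattern}}\label{app:pattern}

Let $F_1,\dots,F_T$ be the maximal members of $\mc F$. Apply Lemma~\ref{lem:FW} with $n$ so large that $n>m\log R+\log e$. Let $D_i$ be the graph on $\F_2^n$ in which distinct $z,z'$ are adjacent if $p_t\mid d(z,z')$ for some $t$ with $i\in F_t$. Then $M_t$ fits $D_i$ whenever $i\in F_t$.

The graph $G_i$ has vertex set $\F_2^n\times[R]$. Distinct vertices $(z,j)$ and $(z',j')$ are \emph{non-adjacent} exactly in two cases:
\begin{itemize}
\item[-] $z=z'$, or
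\item[-] $j=j'=1$, and $z,z'$ are non-adjacent in $D_i$.
\end{itemize}
Thus $\alpha(G_i)\ge R$. Coloring by $z$ gives $\Hb(G_i,\Unif)\le n$.

\emph{Sets in $\mc F$.} Let $S\subseteq F_t$. Write $M_t(z,z')=\langle x_{z},y_{z'}\rangle$ with vectors in $\F_{p_t}^R$. Since $\langle x_z,y_z\rangle=1$, there are dual bases $(x_{z,j})_{j\in[R]}$ and $(y_{z,j})_{j\in[R]}$ whose first members are $x_z$ and $y_z$. The matrix $\langle x_{z,j},y_{z',j'}\rangle$ has rank at most $R$ and fits $G_i$ for every $i\in S$. So $C_0(\bigwedge_{i\in S}G_i)=|S|\log R$. By Theorem~\ref{th:known}(b) and (c),
\[
|S|n\le\Hb\Big(\bigwedge_{i\in S}G_i,\Unif\Big)\le|S|n .
\]
In particular, $C_0(G_i)=\log R$ and $\Hb(G_i,\Unif)=n$ for every $i$, and both rates are additive on $S$.

\emph{Sets outside $\mc F$.} Let $S\notin\mc F$ and $r=|S|$. For $z\ne z'$, choose $t$ such that no $p_{t'}$ with $t'\ne t$ divides $d(z,z')$, and choose $i\in S\setminus F_t$. Then $z$ and $z'$ are non-adjacent in $D_i$. Hence the diagonal subgroup $\{(z,\dots,z)\}$ and its cosets are independent sets of $\bigwedge_{i\in S}D_i$. It follows that $C_0(\bigwedge_{i\in S}G_i)\ge n>r\log R$.

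For the source problem, color a vertex $(z_i,j_i)_{i\in S}$ as follows. If all $j_i$ equal $1$, which has probability $\theta=R^{-r}$, use the coset of $(z_i)_{i\in S}$. Otherwise use $(z_i)_{i\in S}$ itself, from a separate set of colors. This is a proper coloring, and its entropy is
\[
h_b(\theta)+\theta(r-1)n+(1-\theta)rn=rn+h_b(\theta)-\theta n .
\]
Since $h_b(\theta)\le\theta\log(e/\theta)=\theta(r\log R+\log e)<\theta n$, Theorem~\ref{th:known}(a) gives $\Hb(\bigwedge_{i\in S}G_i,\Unif)<rn$.

\section{Proof of Proposition~\ref{prop:questions}}\label{app:questions}

Take the graphs $D_1,D_2$ of App.~\ref{app:pattern} for $F_1=\{1\}$ and $F_2=\{2\}$, with $n$ large. The graph $D_i$ is fitted by a matrix of rank at most $R$ over $\F_{p_i}$. Coloring by the cosets of the diagonal gives $C(D_1\wedge D_2,\Unif)\ge n$.

(i) Suppose that the graphs $G_a$ are fitted by matrices of rank at most $r_a$ over one field, and that $P$ gives mass $P_A(a)$ to $G_a$. Then
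\begin{equation}\label{eq:weighted}
C\Big(\bigsqcup_aG_a,P\Big)\le H(P_A)+\sum_aP_A(a)\log r_a .
\end{equation}
Indeed, split an independent set of typical sequences according to the sequence $a^N$ of components, which is typical for $P_A$. By Theorem~\ref{th:known}(e), each part has at most $\prod_jr_{a_j}$ elements.

Let $G_i=D_i\sqcup E$, where $E$ is edgeless with $M=16R$ vertices. Let $P_i\in\mc P^\star(G_i)$ give mass $\theta_i$ to $D_i$. By \eqref{eq:weighted},
\[
\log M\le C(G_i,P_i)\le1+\log M-4\theta_i ,
\]
so $\theta_i\le\frac14$. Now apply \eqref{eq:weighted} over $\F_{p_1}$ to the four parts of $G_1\wedge G_2$, with identity matrices for $D_2$ and $E$. For large $n$,
\[
C(G_1\wedge G_2,P_1\otimes P_2)\le2+2\log M+\tfrac n4<n\le C_0(G_1\wedge G_2).
\]

(ii) Let $G_i$ consist of $D_i$, an edgeless graph with $2^n$ vertices, and all edges between the two. It has an independent set of size $2^n$ and is covered by $2^n$ cliques. So $C_0(G_i)=n$ and $C_0(G_1\wedge G_2)=2n$. For $P_i\in\mc P^\star(G_i)$, Theorem~\ref{th:known}(b) and (c) give
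\[
2n=\sum_iC(G_i,P_i)\le C(G_1\wedge G_2,P_1\otimes P_2)\le2n .
\]
If instead $P_i$ is uniform on $D_i$, then $C(G_i,P_i)\le\log R$, whereas $C(G_1\wedge G_2,P_1\otimes P_2)\ge n>2\log R$.

\begin{thebibliography}{99}
\bibitem{Sh56} C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, pp.~8--19, 1956.
\bibitem{Wi76} H.~S. Witsenhausen, ``The zero-error side information problem and chromatic numbers,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~5, pp.~592--593, 1976.
\bibitem{KL73} J.~K\"orner and G.~Longo, ``Two-step encoding for finite sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, pp.~778--782, 1973.
\bibitem{KTRR03} P.~Koulgi, E.~Tuncel, S.~L. Regunathan, and K.~Rose, ``On zero-error source coding with decoder side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~1, pp.~99--111, 2003.
\bibitem{SW73} D.~Slepian and J.~Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.
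\bibitem{Ha79} W.~Haemers, ``On some problems of Lov\'asz concerning the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, pp.~231--232, 1979.
\bibitem{CLR} N.~Charpenay, M.~Le Treust, and A.~Roumy, ``On the additivity of optimal rates for independent zero-error source and channel problems,'' arXiv preprint, first posted July 2024.
\bibitem{Al98} N.~Alon, ``The Shannon capacity of a union,'' \emph{Combinatorica}, vol.~18, pp.~301--310, 1998.
\bibitem{FW81} P.~Frankl and R.~M. Wilson, ``Intersection theorems with geometric consequences,'' \emph{Combinatorica}, vol.~1, pp.~357--368, 1981.
\bibitem{AL07} N.~Alon and E.~Lubetzky, ``Privileged users in zero-error transmission over a noisy channel,'' \emph{Combinatorica}, vol.~27, pp.~737--743, 2007.
\bibitem{Zu19} J.~Zuiddam, ``The asymptotic spectrum of graphs and the Shannon capacity,'' \emph{Combinatorica}, vol.~39, pp.~1173--1184, 2019.
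\bibitem{Vr21} P.~Vrana, ``Probabilistic refinement of the asymptotic spectrum of graphs,'' \emph{Combinatorica}, vol.~41, pp.~873--904, 2021.
\bibitem{WZ23} A.~Wigderson and J.~Zuiddam, ``Asymptotic spectra: Theory, applications and extensions,'' manuscript, 2023.
\bibitem{Sc23} A.~Schrijver, ``On the Shannon capacity of sums and products of graphs,'' \emph{Indag. Math.}, vol.~34, pp.~37--41, 2023.
\bibitem{Hal73} R.~S. Hales, ``Numerical invariants and the strong product of graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~15, pp.~146--155, 1973.
\bibitem{ADRSW17} A.~Ac\'in, R.~Duan, D.~E. Roberson, A.~B. Sainz, and A.~Winter, ``A new property of the Lov\'asz number and duality relations between graph parameters,'' arXiv:1505.01265.
\bibitem{Ze26} J.~A. Zeiss, ``Hedetniemi's conjecture for Shannon OR-capacity: counterexamples and asymptotic separation,'' arXiv:2610.41977, 2026.
\bibitem{AO96} N.~Alon and A.~Orlitsky, ``Source coding and graph entropies,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, pp.~1329--1339, 1996.
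\bibitem{Ma93} K.~Marton, ``On the Shannon capacity of probabilistic graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~57, pp.~183--195, 1993.
\bibitem{CK11} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.
\bibitem{TNKR09} E.~Tuncel, J.~Nayak, P.~Koulgi, and K.~Rose, ``On complementary graph entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~6, pp.~2537--2546, 2009.
\bibitem{Fe09} U.~Feige, ``On maximizing welfare when utility functions are subadditive,'' \emph{SIAM J. Comput.}, vol.~39, no.~1, pp.~122--142, 2009.
\end{thebibliography}
\end{document}
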